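\documentclass[runningheads]{llncs}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,enumerate}
\usepackage{algorithm,algpseudocode}

\newcommand{\eps}{\varepsilon}
\newcommand{\opt}{\mathrm{OPT}}
\newcommand{\st}{\mathrm{st}}
\newcommand{\bi}[1]{\overleftrightarrow{#1}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title{PTAS for Directed Steiner Network\\ on Bidirected Planar Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{PTAS for Bidirected Planar Steiner Network}
\institute{}
\maketitle

\begin{abstract}
We study the directed Steiner network problem on bidirected planar graphs, where each direction of an edge is bought separately and both have the same price. We give a polynomial-time approximation scheme for an arbitrary set of demand pairs. Previously, polynomial time gave the ratio $2+\eps$, and the ratio $1+\eps$ required time exponential in the number of terminals. The scheme extends to graphs of bounded orientable genus.

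The proof has two new parts. The first is a spanner that preserves directed reachability. The second is an exact polynomial-time algorithm for plane graphs whose dual has no long path. Contracting a cheap set of edges of the spanner produces such a graph.
\end{abstract}

\section{Introduction}

In the directed Steiner network problem (\textsc{dsn}), also called directed Steiner forest, we are given a digraph with arc costs and $k$ ordered pairs of terminals $(s_i,t_i)$. The task is to buy a cheapest set of arcs that contains a path from $s_i$ to $t_i$ for every $i$. This is a basic model of network design with one-way links, and it is very hard to approximate. The ratio $O(k^{1/2+\eps})$ is achievable~\cite{CEGS11}, while $2^{\log^{1-\eps}n}$ is not, unless NP has quasi-polynomial algorithms~\cite{DK99}.

For undirected network design, planarity usually leads to a polynomial-time approximation scheme (PTAS). Most such schemes follow the framework of Klein~\cite{Klein06,Klein08}:
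\begin{enumerate}
\item \textbf{Find a spanner.}
This is a subgraph of cost at most $f(\eps)\cdot\opt$ that still contains a solution of cost at most $(1+\eps)\opt$.
\item \textbf{Contract a cheap set of edges.}
Baker's layering~\cite{Baker94} of the dual graph yields edges of cost at most $\eps\cdot\opt$ whose contraction bounds the treewidth.
\item \textbf{Solve the contracted instance}
by dynamic programming.
\end{enumerate}
Borradaile, Klein and Mathieu~\cite{BKM09} carried this out for Steiner tree, and Borradaile and Klein~\cite{BK16} for two-edge-connectivity with repeated edges. Bateni, Hajiaghayi and Marx~\cite{BHM11} did so for Steiner forest (see also~\cite{EKM12}). There the last step needs an approximation scheme of its own, because Steiner forest is NP-hard already for treewidth three.

Much less is known when the demands have directions. On planar digraphs, Chekuri and Jain~\cite{CJ25} obtained an $O(\log^6 k)$-approximation for \textsc{dsn}. To our knowledge, no ratio below $2$ was known in polynomial time even for planar instances with symmetric costs.

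\subsection{Motivation for bidirected graphs}

In many networks a link works in one direction only, but its price does not depend on the direction. Chitnis, Feldmann and Manurangsi~\cite{CFM21} studied this case systematically.

\begin{definition}
An instance of \textbf{bi-DSN} is an undirected graph $G$ with nonnegative edge costs $c$ and a set $D=\{(s_i,t_i):1\le i\le k\}$ of demands. Every edge $uv$ provides two arcs $(u,v)$ and $(v,u)$, each of cost $c(uv)$. A \textbf{network} is a set of arcs. It is a solution if it contains an $s_i\to t_i$ path for every $i$. The minimum cost of a solution is $\opt(G,D)$.
\end{definition}

Buying both directions of a Steiner forest loses a factor of two. With~\cite{BHM11}, this gives the ratio $2+\eps$ on planar graphs. Chitnis et al.\ ask whether bi-DSN can be approximated better than twice the ratio for Steiner forest~\cite[Section~10]{CFM21}. Their main result gives the ratio $1+\eps$ on planar graphs, but in time $2^{O(k^2)}n^{2^{O(1/\eps)}}$, where $k$ may be replaced by the number of terminals. (It applies even if only the optimum is planar. That more general problem is APX-hard~\cite{CFM21}.)

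On planar graphs a PTAS was known for two special demand patterns. If all demands have the same source, the problem is Steiner tree~\cite{BKM09}. If the terminals must be strongly connected, it is two-edge-connectivity with repeated edges~\cite{BK16}. In both cases it is clear in advance how many arcs each cut needs. For general demands, a cut may need zero, one or two arcs, depending on all the pairs that it separates.

\subsection{Our results}

We settle the planar case of the question of Chitnis et al.

\begin{theorem}\label{thm:main}
There is a deterministic PTAS for bi-DSN on planar graphs.
\end{theorem}

Planar Steiner tree is strongly NP-hard~\cite{GJ77}, so there is no fully polynomial scheme unless P${}={}$NP. A short additional argument, given in Appendix~\ref{app:genus}, extends the result to surfaces.

\begin{theorem}\label{thm:genus}
For every fixed $g$, there is a deterministic PTAS for bi-DSN on graphs of orientable genus at most $g$.
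\end{theorem}

Theorem~\ref{thm:main} follows from three lemmas, one for each step of the framework. We use the brick decomposition of~\cite{BKM09}, but we cannot use its structure theorem, which replaces a tree by another tree on the same leaves. To see the problem, take a tree with leaves $s_1,s_2,t_1,t_2$. If its middle edge separates $\{s_1,s_2\}$ from $\{t_1,t_2\}$, that edge is paid once. If it separates $\{s_1,t_2\}$ from $\{s_2,t_1\}$, it is paid twice. We instead map the part of the solution near the boundary of a brick onto that boundary, arc by arc. This preserves every directed path and leads to the following lemma.

\begin{lemma}[Spanner]\label{lem:spanner}
For every fixed $\eps>0$ there is a polynomial-time algorithm that, given a planar instance $(G,D)$, partitions $D$ into sets $D_j$ and finds connected subgraphs $H_j\subseteq G$, where $H_j$ contains the terminals of $D_j$, such that
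\begin{enumerate}[(i)]
\item (shortness) $\sum_j c(H_j)\le f(\eps)\cdot\opt(G,D)$, with $f$ depending only on $\eps$;
\item (spanning) $\sum_j\opt(H_j,D_j)\le(1+\eps)\cdot\opt(G,D)$.
\end{enumerate}
\end{lemma}

The second obstacle is that arbitrarily many demands may cross a small separator. A dynamic program on a tree decomposition would have to remember which separator vertices each of them can use. We avoid this by contracting further, until every minimal edge cut has bounded size. Contraction in a plane graph $H$ is deletion in its dual $H^*$, whose edges we identify with those of $H$. The statement we need is therefore a form of the fractional treedepth-fragility of planar graphs, due to Dvo\v{r}\'ak and Sereni~\cite{DS20}.

\begin{lemma}[Contraction to short dual paths]\label{lem:contract}
For every $\eta>0$ there are an integer $\ell$ and a polynomial-time algorithm that, given a connected plane graph $H$ with edge costs, finds $Y\subseteq E(H)$ such that
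\begin{enumerate}[(i)]
\item $c(Y)\le\eta\cdot c(H)$, and
\item $H^*-Y$ has no path on more than $\ell$ vertices.
\end{enumerate}
\end{lemma}

Finally, we show that the contracted instance can be solved exactly. The algorithm labels each face with a vector that has one coordinate per demand. Because dual paths are short, only polynomially many vectors are needed (see Appendix~\ref{app:dp}). We write $\bi{Y}$ for the network with both arcs of every edge of $Y$.

\begin{lemma}[Exact algorithm]\label{lem:dp}
Let $H$ be a connected plane graph with $m$ edges and $k$ demands, and suppose that $H^*-Y$ has no path on more than $\ell$ vertices. A cheapest network $T$ such that $T\cup\bi{Y}$ is a solution can be found in time $(m+k)^{O(\ell^2)}$.
\end{lemma}

Section~\ref{sec:spanner} constructs the spanner. Section~\ref{sec:contract} derives Theorem~\ref{thm:main} from the three lemmas and proves Lemma~\ref{lem:contract}. Section~\ref{sec:conclusion} lists open problems.

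\section{Spanner construction for bidirected graphs}\label{sec:spanner}

In this section we prove Lemma~\ref{lem:spanner}. We fix $\gamma\in(0,1]$, put $\beta=\gamma^2$, and prove the spanning property with the factor $1+O(\gamma)$. It then suffices to let $\gamma$ be a small constant multiple of $\eps$. We may assume that $G$ is connected and, after contracting edges of cost zero, that all costs are positive and $s_i\ne t_i$ for all $i$.

\paragraph{Notation.}
We write $\opt=\opt(G,D)$. The distance in a graph $B$ is $d_B$, and $\st(Q)$ is the cost of a cheapest tree in $G$ containing the vertex set $Q$. A path $P$ is \emph{$\beta$-short} in $B$ if $d_P(u,v)\le(1+\beta)d_B(u,v)$ for all vertices $u,v$ of $P$. The constants in $O(\cdot)$ are absolute.

Algorithm~\ref{alg:spanner} gives the construction. We explain its steps below.

\begin{algorithm}[ht]
\caption{Spanner construction}\label{alg:spanner}
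\begin{algorithmic}[1]
\State Partition $D$ into sets $D_j$ with terminal sets $Q_j$, using Lemma~\ref{lem:split}.
\For{each $j$}
\State Build a mortar graph $M$ for $Q_j$ with precision $\beta$.
\State Choose a set $\Pi_B$ of portals on the boundary of every brick $B$.
\State For every $B$ and $R\subseteq\Pi_B\times\Pi_B$, find an optimal solution $T_{B,R}$ of $(B,R)$.
\State Let $H_j$ consist of $M$ and all edges used by the networks $T_{B,R}$.
\EndFor
\end{algorithmic}
\end{algorithm}

\paragraph{Splitting the demands.}
A tree on all terminals may cost much more than $\opt$. As for Steiner forest, prize-collecting clustering~\cite{BHM11} removes this difficulty. We verify in Appendix~\ref{app:omitted} that it also works for directed demands.

\begin{lemma}\label{lem:split}
In polynomial time we can partition $D$ into sets $D_j$, with terminal sets $Q_j$, such that
\[
\sum_j\st(Q_j)\le\frac{6}{\gamma}\,\opt
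\qquad\text{and}\qquad
\sum_j\opt(G,D_j)\le(1+2\gamma)\,\opt .
\]
\end{lemma}

\paragraph{Mortar graph.}
Let $M$ be a connected subgraph of the plane graph $G$, and consider a face of $M$ with an edge of $G$ in its interior. Cutting along the facial walk gives a plane graph $B$, called a \emph{brick}. It consists of the part of $G$ inside the face and a boundary cycle $\partial B$ made of copies of vertices and edges of $M$. Every edge outside $M$ is in exactly one brick, and $\sum_B c(\partial B)\le 2c(M)$. A network in a brick maps to a network in $G$ of no greater cost.

We use the following result as a black box. See~\cite[Section~3]{BDT14} for a summary of the construction.

\begin{theorem}[\cite{Klein06,BKM09}]\label{thm:mortar}
Given a connected plane graph $G$, a vertex set $Q$ and $\beta\in(0,1]$, one can find in polynomial time a connected subgraph $M$ containing $Q$, called the mortar graph, with the following properties.
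\begin{enumerate}[(i)]
\item $c(M)=O(1/\beta)\cdot\st(Q)$.
\item The boundary of each brick $B$ is the union of four paths $W_B,N_B,E_B,S_B$ (west, north, east, south) in this cyclic order, and
$\sum_B\bigl(c(W_B)+c(E_B)\bigr)=O(\beta)\cdot\st(Q)$.
\item $N_B$ is $0$-short in $B$, and every proper subpath of $S_B$ is $\beta$-short in $B$.
\item There is a set $C_B$ of at most $\kappa=\kappa(\beta)=O(\beta^{-3})$ vertices of $S_B$ such that $d_B(x,C_B)\le\beta\cdot d_B(x,N_B)$ for every vertex $x$ of $S_B$ other than its eastern end.
\end{enumerate}
\end{theorem}

\paragraph{Choosing portals.}
Let
\[
\theta=\bigl\lceil\kappa\beta^{-2}\exp(\beta^{-2})\bigr\rceil .
\]
View $\partial B$ as a circle of length $c(\partial B)$ and divide it into $\theta$ equal half-open intervals. Pick one vertex from each interval that contains a vertex. These are the \emph{portals} $\Pi_B$. Every boundary vertex is within $c(\partial B)/\theta$ of a portal along $\partial B$.

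Each set $R$ has at most $\theta^2$ pairs. The algorithm of Feldman and Ruhl~\cite{FR06} solves \textsc{dsn} with $r$ demands exactly in time $n^{O(r)}$, so Algorithm~\ref{alg:spanner} runs in polynomial time.

The next lemma says that a single precomputed network can replace any network in a brick. It is proved in Appendix~\ref{app:brick}.

\begin{lemma}[Brick structure]\label{lem:brick}
For every network $T$ in a brick $B$ there are a set $R\subseteq\Pi_B\times\Pi_B$ and a network $T'$, consisting of $T_{B,R}$ and arcs of $\partial B$, such that
\begin{enumerate}[(i)]
\item for all vertices $x,y$ of $\partial B$, if $x$ reaches $y$ in $T$ then $x$ reaches $y$ in $T'$;
\item $c(T')\le(1+\beta)\,c(T)+O\bigl(c(W_B)+c(E_B)+\beta^2c(\partial B)\bigr)$.
\end{enumerate}
\end{lemma}

\begin{proof}[of Lemma~\ref{lem:spanner}]
Each $H_j$ is connected, because every weak component of an optimal network $T_{B,R}$ contains a portal.

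(i) \textbf{Shortness property.}
Orienting $\partial B$ as a cycle satisfies any $R$, so $c(T_{B,R})\le c(\partial B)$. Hence
\[
c(H_j)\le\bigl(1+2^{\theta^2+1}\bigr)c(M)=O\bigl(2^{\theta^2}/\beta\bigr)\cdot\st(Q_j).
\]
Summing over $j$ and using Lemma~\ref{lem:split} gives the claim.

(ii) \textbf{Spanning property.}
Let $T$ be an optimal solution of $(G,D_j)$. Keep its arcs on $M$. In each brick, replace the arcs of $T$ on interior edges by the network given by Lemma~\ref{lem:brick}. The result lies in $H_j$.

All terminals are on $M$. Split an $s_i\to t_i$ path of $T$ at its vertices on $M$. Each piece is an arc of $M$, or a path through the interior of one brick between two boundary vertices. By Lemma~\ref{lem:brick}(i), the new network is thus a solution. By Lemma~\ref{lem:brick}(ii) and Theorem~\ref{thm:mortar}(i),(ii),
\[
\opt(H_j,D_j)\le(1+\beta)\,\opt(G,D_j)+O(\beta)\cdot\st(Q_j).
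\]
Since $\beta=\gamma^2$, Lemma~\ref{lem:split} bounds the sum over $j$ by $(1+O(\gamma))\opt$.
\qed
\end{proof}

\section{Contraction to short dual paths}\label{sec:contract}

We first combine the three lemmas.

\begin{proof}[of Theorem~\ref{thm:main}]
Compute the instances $(H_j,D_j)$ of Lemma~\ref{lem:spanner}. Apply Lemma~\ref{lem:contract} to each $H_j$ with $\eta=\eps/(2f(\eps))$ to obtain $Y_j$. The resulting $\ell$ depends only on $\eps$. Lemma~\ref{lem:dp} finds in polynomial time a network $T_j$ of cost at most $\opt(H_j,D_j)$ such that $T_j\cup\bi{Y_j}$ satisfies $D_j$. The union of these networks satisfies $D$ and costs at most
\[
\sum_j\bigl(\opt(H_j,D_j)+2\eta\,c(H_j)\bigr)\le(1+2\eps)\,\opt .
\]
Rescaling $\eps$ completes the proof.
\qed
\end{proof}

The existence of the set $Y$ in Lemma~\ref{lem:contract} follows from~\cite{DS20}. We include a proof because we need a deterministic algorithm. It rests on standard properties of breadth-first layers in chordal graphs (cf.~\cite{DMW05}).

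\begin{lemma}\label{lem:chordal}
For all integers $\omega\ge1$ and $\mu\ge2$ there is an integer $\ell(\omega,\mu)$ with the following property. Given a chordal graph $K$ with clique number at most $\omega$ and nonnegative vertex weights $w$, one can find in polynomial time a vertex set $X$ such that $w(X)\le\frac{\omega-1}{\mu}\,w(K)$ and $K-X$ has no path on more than $\ell(\omega,\mu)$ vertices.
\end{lemma}

\begin{proof}
We use induction on $\omega$. For $\omega=1$ take $X=\emptyset$ and $\ell(1,\mu)=1$. Let $\omega\ge2$. We may assume that $K$ is connected. Let $L_0,L_1,\dots$ be the layers of a breadth-first search. They have two properties.

(a) \emph{If distinct $u,v\in L_i$ are joined by a path whose inner vertices lie in later layers, then $uv$ is an edge.} Indeed, $u$ and $v$ are also joined through earlier layers. If they were nonadjacent, shortest paths of the two kinds would form an induced cycle of length at least four.

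(b) \emph{Every layer has clique number at most $\omega-1$.} This is clear for $L_0$. Let $C$ be a clique in $L_i$ with $i\ge1$, and let $p\in L_{i-1}$ have the most neighbors in $C$. Suppose that some $v\in C$ is not adjacent to $p$, and let $q\in L_{i-1}$ be a neighbor of $v$. By the choice of $p$, some $u\in C$ is adjacent to $p$ but not to $q$. By (a), $pq$ is an edge, so $puvq$ is an induced cycle, a contradiction. Thus $C\cup\{p\}$ is a clique.

Group the layers by their index modulo $\mu$ and put the lightest group into $X$. Apply induction to each remaining layer and add the resulting sets to $X$. Then $w(X)\le\frac1\mu w(K)+\frac{\omega-2}{\mu}w(K)$.

Let $\ell'=\ell(\omega-1,\mu)$. We claim that a path of $K-X$ contained in $j$ consecutive layers has at most $(\ell'+1)^j-1$ vertices. By (a), its vertices in the first of these layers, taken in order, form a path in that layer. So there are at most $\ell'$ of them. Removing them leaves at most $\ell'+1$ paths, each contained in $j-1$ consecutive layers, and the claim follows by induction on $j$. Every path of $K-X$ lies in fewer than $\mu$ consecutive layers, so we may take $\ell(\omega,\mu)=(\ell'+1)^{\mu}$.
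\qed
\end{proof}

\begin{proof}[of Lemma~\ref{lem:contract}]
Assume $\eta\le1$. Give each vertex of $H^*$ a weight equal to the total cost of its incident edges. The total weight is at most $2c(H)$. Loops and parallel edges can now be ignored.

Let $\lambda=\lceil4/\eta\rceil$. Group the breadth-first layers of $H^*$ by their index modulo $\lambda$, and delete the lightest group. The remaining graph has treewidth at most $3\lambda$~\cite{Baker94,DS20}. Compute a tree decomposition of this width~\cite{Bod96} and turn its bags into cliques. This gives a chordal supergraph with clique number at most $\omega=3\lambda+1$. Apply Lemma~\ref{lem:chordal} to it with $\mu=\lceil4\omega/\eta\rceil$, and delete the resulting set too.

Each of the two deletions removes at most an $\eta/4$ fraction of the total weight. Let $Y$ consist of the edges of $H^*$ incident with a deleted vertex. Then $c(Y)\le\eta\,c(H)$. The deleted vertices are isolated in $H^*-Y$, so this graph has no path on more than $\ell(\omega,\mu)$ vertices.
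\qed
\end{proof}

\section{Conclusion}\label{sec:conclusion}

We have shown that bi-DSN has a PTAS on planar and bounded-genus graphs, for any set of demands. The exponent of the running time depends on $\eps$ in two places: the computation of the networks $T_{B,R}$ and the number of labels in Lemma~\ref{lem:dp}. We do not know whether time $f(\eps)\cdot n^{O(1)}$ is possible. Our result also does not answer the question of~\cite{CFM21} for general graphs.

A natural next case is that of planar digraphs in which the costs of opposite arcs differ by at most a constant factor. The splitting and contraction steps carry over, since buying both directions is still affordable. Our proofs of the other two steps use exact symmetry. The spanner needs paths that are short in both directions, and the exact algorithm reorients cycles at no cost.

\appendix

\section{Proof of Lemma~\ref{lem:dp}}\label{app:dp}

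We first restate bi-DSN as an undirected problem about cuts, and then as a labeling problem on the dual graph.

\paragraph{Cut requirements.}
For $z\in\mathbb{Q}^k$ let
\[
\nu(z)=[\,z_i>0\text{ for some }i\,]+[\,z_i<0\text{ for some }i\,]\in\{0,1,2\},
\]
where a bracket is $1$ if its condition holds and $0$ otherwise. Clearly $\nu(-z)=\nu(z)$ and $\nu(z+z')\le\nu(z)+\nu(z')$.

For $U\subseteq V(H)$, let $\delta(U)$ be the set of edges with exactly one end in $U$. Define $h(U)\in\mathbb{Z}^k$ by $h(U)_i=\one_U(s_i)-\one_U(t_i)$. Thus $\nu(h(U))$ is the number of directions in which demands cross the cut. We call $x\colon E(H)\to\{0,1,2\}$ \emph{feasible} if
\[
x(\delta(U))\ge\nu(h(U))\qquad\text{for all }U\subseteq V(H).
\]
The next lemma uses the fact that cycles of a bidirected solution can be reoriented for free, which was also exploited in~\cite{CFM21}.

\begin{lemma}\label{lem:cuts}
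If a solution has $x_e$ arcs on each edge $e$, then $x$ is feasible. Conversely, from a feasible $x$ one can compute in polynomial time a solution with at most $x_e$ arcs on each edge $e$.
\end{lemma}

\begin{proof}
A solution has an arc leaving $U$ if some demand leaves $U$, and an arc entering $U$ if some demand enters $U$. This proves the first statement.

For the converse, form the multigraph on $V(H)$ with $x_e$ copies of each edge $e$. If $U$ is one of its components, then $h(U)=0$. So the two ends of each demand lie in the same component.

Orient each two-edge-connected component so that it is strongly connected, using Robbins' theorem~\cite{Rob39}. For a bridge $e$, let $U$ be one of the two new components created by deleting $e$. Then $x(\delta(U))=1$, so all demands that cross this cut do so in the same direction. Orient $e$ in that direction, or arbitrarily if no demand crosses. Every bridge between $s_i$ and $t_i$ now points towards $t_i$, so $s_i$ reaches $t_i$.
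\qed
\end{proof}

It therefore suffices to minimize $\sum_{e\notin Y}c(e)x_e$ over all feasible $x$ with $x_e=2$ for $e\in Y$.

\paragraph{Passing to the dual.}
Fix a reference orientation of $H$. Orient each dual edge from the face on the left of the primal edge to the face on its right. We identify a path or cycle, traversed in a given direction, with its signed incidence vector in $\{0,\pm1\}^{E(H)}$.

For each demand $i$ fix any path from $s_i$ to $t_i$ in $H$. Let $a_e\in\{0,\pm1\}^k$ list the entries of these $k$ paths on the edge $e$. For $\sigma\in\mathbb{Q}^{E(H)}$ put $a(\sigma)=\sum_e\sigma_ea_e$. For a function $y$ on $V(H)$ put $(\nabla y)_e=y(\mathrm{tail}(e))-y(\mathrm{head}(e))$. Telescoping along the fixed paths gives
\begin{equation}\label{eq:telescope}
a(\nabla y)=\bigl(y(s_i)-y(t_i)\bigr)_{i=1}^k,
\qquad\text{and in particular}\quad a(\nabla\one_U)=h(U).
\end{equation}
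We use two standard facts of planar duality. Every vector $\nabla\one_U$ is a circulation in $H^*$, since a facial walk leaves $U$ as often as it enters $U$. Conversely, every cycle of $H^*$, including a loop or a cycle of length two, equals $\nabla\one_U$, where $U$ is the set of primal vertices on one side of it.

\paragraph{Labels.}
Describing many flows at once by group elements on the faces is an idea from Schrijver's work on disjoint paths~\cite{Sch94}. In our setting a short list of elements per face is enough.

Let $J=H^*-Y$. A \emph{label} of a vertex $v$ of $J$ is a pair $(r,a(P))$, where $P$ is a path in $J$ from a vertex $r$ to $v$, possibly with no edges. We call $r$ the \emph{root} of the label. Each vertex has at most $(m+1)^{\ell}$ labels, and they can be listed.

A \emph{labeling} chooses a label $(r_v,z_v)$ for every $v$. It defines $x_e=2$ for $e\in Y$ and, for an edge $e$ of $J$ oriented from $u$ to $v$,
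\begin{equation}\label{eq:label}
x_e=\begin{cases}
1&\text{if }r_u\ne r_v,\\
\nu(z_u+a_e-z_v)&\text{if }r_u=r_v.
\end{cases}
\end{equation}

\begin{lemma}\label{lem:sound}
Every labeling defines a feasible $x$.
\end{lemma}

\begin{proof}
Fix $U$ and let $\sigma=\nabla\one_U$. If $\delta(U)$ meets $Y$, then $x(\delta(U))\ge2$ and we are done. Otherwise $\sigma$ is a circulation in $J$ with support $\delta(U)$.

Suppose that an edge of $\delta(U)$ joins vertices with different roots $r$ and $r'$. Then the circulation both enters and leaves the set of vertices with root $r$. This gives two edges of $\delta(U)$ with $x_e=1$, and we are done again.

In the remaining case, the second line of~\eqref{eq:label} applies to every edge of $\delta(U)$. The vectors $z_v$ cancel in a circulation, so by~\eqref{eq:telescope},
\[
\sum_{e=(u,v)}\sigma_e\,(z_u+a_e-z_v)=a(\sigma)=h(U).
\]
The symmetry and subadditivity of $\nu$ give $\nu(h(U))\le x(\delta(U))$.
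\qed
\end{proof}

\begin{lemma}\label{lem:complete}
For every feasible $x^\circ$ that equals $2$ on $Y$, some labeling defines an $x$ with $x\le x^\circ$.
\end{lemma}

\begin{proof}
Consider the spanning subgraph of $J$ formed by the edges with $x^\circ_e=0$. Choose a rooted spanning tree in each of its components. Label each vertex $v$ by $(r,a(P_v))$, where $r$ is the root of its tree and $P_v$ is the tree path from $r$ to $v$.

Let $e=(u,v)$ be an edge of $J$. If $r_u\ne r_v$, then $x^\circ_e\ge1=x_e$. Otherwise put $Z_e=P_u+e-P_v$, so that $x_e=\nu(a(Z_e))$. If $e$ is a tree edge, then $Z_e=0$ and $x_e=0$. If not, $Z_e$ is the fundamental cycle of $e$, and $Z_e=\nabla\one_U$ for some $U$. Since $x^\circ$ vanishes on the other edges of this cycle,
\[
x_e=\nu(h(U))\le x^\circ(\delta(U))=x^\circ_e .
\]
This covers all edges of $J$.
\qed
\end{proof}

\paragraph{The dynamic program.}
By Lemmas~\ref{lem:cuts}--\ref{lem:complete}, it remains to find a labeling that minimizes $\sum_{e\in E(J)}c(e)x_e$. Each term depends only on the labels of the ends of $e$.

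Take a depth-first search forest of $J$. Each vertex has fewer than $\ell$ proper ancestors, and each edge is a loop or joins a vertex to one of its ancestors. For a vertex $v$ and a labeling $\phi$ of its proper ancestors, let $\mathrm{best}(v,\phi)$ be the minimum total cost of the edges with an end in the subtree of $v$. To compute it, try each label of $v$, which extends $\phi$ to $\phi'$. Add the costs of the loops at $v$, the costs of the edges from $v$ to its proper ancestors, and the values $\mathrm{best}(u,\phi')$ for the children $u$ of $v$. Take the minimum over the labels.

The optimum is the sum of the values at the roots of the forest. There are at most $(m+1)^{\ell^2}$ labelings $\phi'$ per vertex, which gives the running time stated in Lemma~\ref{lem:dp}.
\qed

\section{Omitted proofs}\label{app:omitted}

We use the prize-collecting clustering of~\cite{BHM11} in the following form (see~\cite{BHKM12} and~\cite[Section~7]{FKM15}).

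\begin{theorem}[PC-clustering]\label{thm:pc}
Given a graph with nonnegative edge costs and nonnegative vertex potentials $\varphi$, one can find in polynomial time a subgraph $Z$ with $c(Z)\le2\sum_v\varphi(v)$ and the following property. For every subgraph $L$ there is a vertex set $U$ with $\varphi(U)\le c(L)$ such that any two vertices outside $U$ that are connected in $L$ lie in the same component of $Z$.
\end{theorem}

\begin{proof}[of Lemma~\ref{lem:split}]
Ignore the directions of the demands and compute a $2$-approximate Steiner forest $F$~\cite{AKR95}. The edges used by any solution connect every pair, so $c(F)\le2\,\opt$. Contract each tree $A$ of $F$ to a vertex of potential $c(A)/\gamma$, and give all other vertices potential zero. Let $Z$ be the subgraph from Theorem~\ref{thm:pc}, viewed as a set of edges of $G$. Group the demands by the component of $F\cup Z$ that contains them. Then
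\[
\sum_j\st(Q_j)\le c(F)+c(Z)\le(1+2/\gamma)\,c(F)\le(6/\gamma)\,\opt .
\]

Let $T$ be an optimal solution, and let $L$ be the image of its underlying graph after the contraction. Take the set $U$ of Theorem~\ref{thm:pc}, and call a tree of $F$ \emph{exceptional} if its vertex is in $U$. The exceptional trees have total cost at most $\gamma\,\opt$.

For the $j$th component of $F\cup Z$, buy both directions of its exceptional trees. Also buy every weak component of $T$ that meets one of its other trees. This satisfies $D_j$, because both ends of each demand lie in one tree of $F$. By Theorem~\ref{thm:pc}, no weak component of $T$ is bought for two different indices $j$. The total cost is therefore at most $(1+2\gamma)\opt$.
\qed
\end{proof}

\section{Proof of the brick structure lemma}\label{app:brick}

We begin by showing that a graph can be mapped onto a $\beta$-short path almost without stretching distances. The proof combines McShane's Lipschitz extension~\cite{McS34} with threshold rounding. Randomness is used only in the analysis.

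\begin{lemma}[Retraction]\label{lem:retract}
Let $P$ be a $\beta$-short path in a connected graph $B$ with positive edge costs. There is a random map $\pi\colon V(B)\to V(P)$ that fixes every vertex of $P$ and satisfies
\[
\mathbb{E}\,d_P(\pi(u),\pi(v))\le(1+\beta)\,d_B(u,v)\qquad\text{for all }u,v\in V(B).
\]
\end{lemma}

\begin{proof}
Let $P=p_0p_1\dots p_r$ and $\xi_j=d_P(p_0,p_j)$. Define
\[
\xi(v)=\min_j\bigl(\xi_j+(1+\beta)\,d_B(p_j,v)\bigr).
\]
Then $|\xi(u)-\xi(v)|\le(1+\beta)d_B(u,v)$. Since $P$ is $\beta$-short, $\xi(p_j)=\xi_j$ for all $j$.

For $j=1,\dots,r$ choose a threshold uniformly in the open interval $(\xi_{j-1},\xi_j)$. Put $\pi(v)=p_j$ if exactly $j$ thresholds are smaller than $\xi(v)$. This map fixes $P$. The edge $p_{j-1}p_j$ lies between $\pi(u)$ and $\pi(v)$ precisely when its threshold lies between $\xi(u)$ and $\xi(v)$. Its expected contribution to $d_P(\pi(u),\pi(v))$ is thus the length of the part of $(\xi_{j-1},\xi_j)$ between these two values. These lengths sum to at most $|\xi(u)-\xi(v)|$.
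\qed
\end{proof}

To prove Lemma~\ref{lem:brick}, we retract two thin zones onto the northern and southern sides of the brick. Their width is chosen so that the rest of the network touches them at few vertices. We can then afford to join each of these vertices to a portal.

\begin{proof}[of Lemma~\ref{lem:brick}]
Write $d=d_B$ and $p=c(\partial B)$. If $c(T)\ge p$, take $R=\emptyset$ and let $T'$ be $\partial B$ oriented as a cycle. From now on assume $c(T)<p$.

Let $P_1=N_B$, and let $P_2$ be $S_B$ without its eastern end. Both paths are $\beta$-short. If $P_2$ is empty, its zone below is empty and is ignored. For $i=1,2$, let $\Gamma_i$ be the vertex set of $W_B\cup E_B\cup P_{3-i}$. Every boundary vertex lies in $P_i$ or in $\Gamma_i$.

\paragraph{Step 1: choosing the zones.}
For $\tau>0$ define the \emph{zones}
\[
A_i=\{v\in V(B):\ d(v,P_i)\le\tau<d(v,\Gamma_i)\},\qquad i=1,2.
\]
They are disjoint, and a boundary vertex in $A_i$ must lie on $P_i$. A vertex of $A_i$ is a \emph{gate} if some arc of $T$, in either direction, joins it to a vertex outside $A_i$. Let $n(\tau)$ be the total number of gates.

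For an arc that makes a vertex of $A_i$ a gate, one of the functions $d(\cdot,P_i)$ and $d(\cdot,\Gamma_i)$ is at most $\tau$ at one end and greater than $\tau$ at the other. For a fixed arc and a fixed function, this happens for an interval of values $\tau$ whose length is at most the cost of the arc. Each such pair of an arc and a function accounts for at most one gate, and there are four functions. Hence $\int_0^\infty n(\tau)\,\mathrm{d}\tau\le4c(T)<4p$.

Put $\tau_1=\beta^2p/\kappa$ and $\tau_0=\tau_1\exp(-\beta^{-2})$. Then $\int_{\tau_0}^{\tau_1}\mathrm{d}\tau/\tau=\beta^{-2}$, so some $\tau\in[\tau_0,\tau_1]$ satisfies $\tau\,n(\tau)\le4\beta^2p$. Fix this $\tau$. The choice of $\theta$ gives $p/\theta\le\tau_0$. Altogether,
\begin{equation}\label{eq:tau}
\tau\,n(\tau)\le4\beta^2p,\qquad \kappa\tau\le\beta^2p,\qquad p/\theta\le\tau .
\end{equation}

\paragraph{Step 2: boundary vertices outside the zones.}
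We construct a subgraph $F\subseteq\partial B$ that contains all these vertices, has a portal in each component, and satisfies
\begin{equation}\label{eq:F}
c(F)=O\bigl(c(W_B)+c(E_B)+\beta^2p\bigr).
\end{equation}
Let $x$ be a boundary vertex outside the zones and outside $W_B\cup E_B$. Then $x$ lies on some $P_i$, and $d(x,\Gamma_i)\le\tau$. One of the following cases applies.
\begin{itemize}
\item $x$ is within $\tau$ of $W_B$. Then it is within $\tau+c(W_B)$ of a fixed vertex of $W_B$. The case of $E_B$ is the same.
\item $x\in P_2$ is within $\tau$ of $P_1$. Then $d(x,C_B)\le\tau$ by Theorem~\ref{thm:mortar}(iv).
\item $x\in P_1$ is within $\tau$ of a vertex $y\in P_2$. The previous case applies to $y$, so $d(x,C_B)\le2\tau$.
\end{itemize}
Thus $x$ lies in one of at most $\kappa+2$ fixed balls, whose radii sum to at most $c(W_B)+c(E_B)+(2\kappa+2)\tau$. The vertices of a $\beta$-short path in a ball of radius $\rho$ lie on a subpath of cost at most $2(1+\beta)\rho\le4\rho$.

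Take these subpaths of $P_1$ and $P_2$ for all the balls, together with $W_B$ and $E_B$. Join each of these at most $2\kappa+6$ paths to a portal along $\partial B$, at cost at most $p/\theta$ each. Let $F$ be the union. The bound~\eqref{eq:F} follows from~\eqref{eq:tau}.

\paragraph{Step 3: the new network.}
For $i=1,2$, let $T_i$ consist of the arcs of $T$ with both ends in $A_i$. Let $T_0$ consist of all other arcs of $T$. Let $\pi_i$ be the map of Lemma~\ref{lem:retract} for $P_i$.

For a gate $u\in A_i$, let $u^\circ$ be a nearest vertex of $P_i$, and let $q(u)$ be a portal within $p/\theta$ of $u^\circ$ along $\partial B$. Then $d(u,u^\circ)\le\tau$ and $d(u,q(u))\le2\tau$.

Let $I$ be the network consisting of $T_0$, $\bi{F}$, and both directions of a shortest path between $u$ and $q(u)$ for every gate $u$. Define
\[
R=\{(q,q')\in\Pi_B\times\Pi_B:\ q\text{ reaches }q'\text{ in }I\}.
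\]
Since $I$ satisfies $R$ and $T_{B,R}$ is optimal,
\[
c(T_{B,R})\le c(I)\le c(T_0)+2c(F)+4\tau\,n(\tau).
\]
The network $T'$ is the union of
\begin{enumerate}[(a)]
\item $T_{B,R}$ and $\bi{F}$;
\item for $i=1,2$ and each arc $(u,v)\in T_i$, the subpath of $P_i$ directed from $\pi_i(u)$ to $\pi_i(v)$;
\item for each gate $u\in A_i$, both directions of the walk from $\pi_i(u)$ along $P_i$ to $u^\circ$ and then along $\partial B$ to $q(u)$.
\end{enumerate}
Apart from $T_{B,R}$, it uses only boundary arcs.

By Lemma~\ref{lem:retract}, part (b) has expected cost at most $(1+\beta)(c(T_1)+c(T_2))$. Since $\pi_i(u^\circ)=u^\circ$, each walk in (c) has expected length at most $(1+\beta)\tau+\tau\le3\tau$, and it is bought in both directions. Therefore
\[
\mathbb{E}\,c(T')\le(1+\beta)\,c(T)+4c(F)+10\tau\,n(\tau).
\]
Fix maps $\pi_1,\pi_2$ for which $c(T')$ is at most this bound. Property (ii) now follows from~\eqref{eq:tau} and~\eqref{eq:F}.

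\paragraph{Step 4: reachability.}
Put $\hat v=\pi_i(v)$ for $v\in A_i$, and $\hat v=v$ for boundary vertices outside the zones. Then $\hat v=v$ for every boundary vertex.

Take a directed path in $T$ between boundary vertices $x$ and $y$. Split it into maximal subpaths, each contained in one of $T_0,T_1,T_2$. Every end of such a subpath is in a zone or on the boundary. It suffices to show that if a subpath goes from $u$ to $v$, then $\hat u$ reaches $\hat v$ in $T'$. For subpaths in $T_1$ or $T_2$ this follows from (b).

Consider a subpath in $T_0$. If $u$ is in a zone, then it is a gate, and $q(u)$ is already defined. Otherwise $u$ lies in $F$, and we let $q(u)$ be a portal in its component of $F$. In both cases $u$ and $q(u)$ reach each other in $I$, while $\hat u$ and $q(u)$ reach each other in $T'$. The same holds for $v$. So $I$ contains a walk $q(u)\to u\to v\to q(v)$, which means that $(q(u),q(v))\in R$. Hence $T'$ contains a walk $\hat u\to q(u)\to q(v)\to\hat v$. This proves property (i).
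\qed
\end{proof}

\section{Proof of Theorem~\ref{thm:genus}}\label{app:genus}

Fix $g$, and let all constants depend on it. An embedding of $G$ can be found in polynomial time~\cite{Mohar99}. Its rotation system induces a cellular embedding of genus at most $g$ on every connected subgraph. We check the three main lemmas. They then combine as in Section~\ref{sec:contract}.

\paragraph{Spanner.}
Borradaile, Demaine and Tazari~\cite[Section~3]{BDT14} prove Theorem~\ref{thm:mortar} for embedded graphs, with $c(M)=O((g+1)/\beta)\cdot\st(Q)$ and $\kappa=O((g+1)\beta^{-3})$. Their construction may first discard some vertices and edges, none of which lies on a path of cost at most $2\,\st(Q)$ starting in $Q$. An optimal solution with terminal set $Q$ costs at most $2\,\st(Q)$ and has a terminal in each weak component, so it survives this step. The rest of the proof of Lemma~\ref{lem:spanner} does not use planarity.

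\paragraph{Contraction.}
In a graph of genus at most $g$, any $\lambda$ consecutive breadth-first layers induce a graph of treewidth $O((g+1)\lambda)$~\cite{Epp00}. This changes only the value of $\omega$ in the proof of Lemma~\ref{lem:contract}.

\paragraph{Exact algorithm.}
Lemma~\ref{lem:cuts} and equation~\eqref{eq:telescope} hold for all graphs. The difference is that a dual cycle need not be a cut. We record its homology class, as is usual for flows on surfaces~\cite{CEN12}.

Let the embedding of $H$ have genus $g'\le g$. By Euler's formula, the facial walks span a subspace of codimension $2g'$ in the space of rational circulations of $H$. Choose $2g'$ cycles of $H$ that span this space together with the facial walks. Let $b_e\in\mathbb{Z}^{2g'}$ list their entries on $e$, and put $b(\sigma)=\sum_e\sigma_eb_e$. A vector has the form $\nabla y$ exactly when it is orthogonal to all circulations of $H$. Thus
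\begin{equation}\label{eq:tension}
\sigma=\nabla y\text{ for some }y
\quad\Longleftrightarrow\quad
\sigma\text{ is a circulation in }H^*\text{ and }b(\sigma)=0 .
\end{equation}

The algorithm tries every list $Z_1,\dots,Z_j$ of cycles of $J=H^*-Y$ for which $b(Z_1),\dots,b(Z_j)$ are linearly independent, including the empty list. Here $j\le2g$ and each cycle has at most $\ell$ edges, so there are polynomially many lists. Let $\mathcal L$ be the span of the vectors $b(Z_i)$. Let $\Lambda\colon\mathcal L\to\mathbb{Q}^k$ be the linear map with $\Lambda\,b(Z_i)=a(Z_i)$.

A label of $v$ is now a triple $(r_v,z_v,z'_v)=(r,a(P),b(P))$ for a path $P$ in $J$ from $r$ to $v$. For an edge $e=(u,v)$ of $J$, put $\rho_e=z_u+a_e-z_v$ and $\rho'_e=z'_u+b_e-z'_v$. We replace~\eqref{eq:label} by
\[
x_e=\begin{cases}
1&\text{if }r_u\ne r_v\text{ or }\rho'_e\notin\mathcal L,\\
\nu(\rho_e-\Lambda\rho'_e)&\text{otherwise.}
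\end{cases}
\]
The same dynamic program finds a cheapest labeling for each list, and we return the best result. It remains to extend Lemmas~\ref{lem:sound} and~\ref{lem:complete}.

\emph{Every labeling defines a feasible $x$.}
Let $\sigma=\nabla\one_U$. As before, $x(\delta(U))\ge2$ if $\delta(U)$ contains an edge of $Y$ or an edge whose ends have different roots. Otherwise, \eqref{eq:telescope} and~\eqref{eq:tension} give $\sum_e\sigma_e\rho_e=h(U)$ and $\sum_e\sigma_e\rho'_e=0$. By the second equation, if one edge of $\delta(U)$ has $\rho'_e\notin\mathcal L$, then at least two do, and $x(\delta(U))\ge2$. If none does, then $h(U)=\sum_{e\in\delta(U)}\sigma_e(\rho_e-\Lambda\rho'_e)$, and subadditivity gives $\nu(h(U))\le x(\delta(U))$.

\emph{For every feasible $x^\circ$ that equals $2$ on $Y$, some list and labeling give $x\le x^\circ$.}
Choose the trees and the vectors $Z_e$ as in Lemma~\ref{lem:complete}, and label each vertex by its tree path. For an edge with both ends in one tree we have $\rho_e=a(Z_e)$ and $\rho'_e=b(Z_e)$. Choose the list among the fundamental cycles of edges with $x^\circ_e=0$, so that $\mathcal L$ contains $b(Z_e)$ for all these edges. Then the first case in the definition of $x_e$ occurs only if $x^\circ_e\ge1$.

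In the second case write $b(Z_e)=\sum_i\alpha_i\,b(Z_i)$. By~\eqref{eq:tension}, $Z_e-\sum_i\alpha_iZ_i=\nabla y$ for some $y$. By~\eqref{eq:telescope},
\[
\rho_e-\Lambda\rho'_e=\bigl(y(s_i)-y(t_i)\bigr)_{i=1}^k .
\]
Let $H^\circ$ be the spanning subgraph of $H$ formed by the edges on which $x^\circ$ is positive. Each demand has both ends in one component of $H^\circ$. Moreover, $\nabla y$ vanishes on all edges of $H^\circ$ except possibly $e$.
\begin{itemize}
\item If $x^\circ_e=0$, then $y$ is constant on each component of $H^\circ$, so $x_e=0$.
\item If $x^\circ_e=1$, then $e$ lies on no $Z_i$, so $(\nabla y)_e=1$ and $e$ is a bridge of $H^\circ$. Let $U$ be the component of $H^\circ-e$ containing the tail of $e$. Then $y-\one_U$ is constant on each component of $H^\circ$. Hence $x_e=\nu(h(U))\le x^\circ(\delta(U))=1$.
\item If $x^\circ_e=2$, then $x_e\le x^\circ_e$ trivially.
\end{itemize}
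So Lemma~\ref{lem:dp} holds for genus at most $g$, with a running time that is polynomial for fixed $g$ and $\ell$. This completes the proof of Theorem~\ref{thm:genus}.
\qed

\end{document}
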